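\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\title{\bfseries A Second-Moment Counterexample to\\
Talagrand's Operator Cotype Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering a question of Talagrand, Wu showed that in dimension $n=2^k$ the
Rademacher cotype $2$ constant of an operator can exceed both its Gaussian
cotype $2$ constant and its $(2,1)$-summing norm by a factor of order
$\sqrt{\log n}$. We prove this in every dimension with a different example,
whose Rademacher average is bounded by a second-moment identity. The proof is
self-contained and needs neither Hadamard matrices nor the subgaussian maximal
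inequality.
\end{abstract}

\section{Introduction}

Consider a bounded operator $U:X\to Y$ between real Banach spaces and an
exponent $2\le q<\infty$. Write $(g_i)$ for independent standard Gaussian
variables and $(\varepsilon_i)$ for independent uniform signs. The Gaussian
cotype constant $C_q^g(U)$, the Rademacher cotype constant $C_q^r(U)$ and the
summing norm $\|U\|_{q,1}$ are the best constants with which
$(\sum_i\|Ux_i\|^q)^{1/q}$ is dominated, over all finite sequences $(x_i)$ in
$X$, by
\[
\E\Big\|\sum_i g_ix_i\Big\|,
\qquad
\E\Big\|\sum_i\varepsilon_ix_i\Big\|,
\qquad
\max_{\eta_i=\pm1}\Big\|\sum_i\eta_ix_i\Big\|,
\]
respectively. Research Problem 19.1.2 of Talagrand \cite{Talagrand2021} asks
whether
\begin{equation}\label{eq:question}
C_q^r(U)\le L\max\{C_q^g(U),\|U\|_{q,1}\}
\end{equation}
holds with an absolute constant $L$. Wu \cite{Wu2026} disproved
\eqref{eq:question}, with an example credited there to ChatGPT, by establishing
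the following theorem for all large $n$ that are powers of two.

\begin{theorem}\label{thm:main}
For each integer $n\ge1$ one can find a Banach space $X_n$ of dimension $n$ and
an invertible operator $U_n:X_n\to\ell_\infty^n$ with
\[
C_2^r(U_n)\ge c\sqrt{\log(n+1)}\,\max\{C_2^g(U_n),\|U_n\|_{2,1}\},
\]
where $c>0$ is an absolute constant.
\end{theorem}

We keep Wu's outline: enlarge the norm of $\ell_\infty^n$ by a second seminorm,
take the formal identity as $U_n$, test Rademacher cotype on the unit vectors,
and control the summing norm through $\sum_i\|x_i\|_\infty$. The simplification
lies in the second seminorm. In \cite{Wu2026} it is a maximum of $n$
Walsh--Hadamard coefficients, and its average is estimated by the subgaussian
maximal inequality. Here it is Euclidean, so its mean square on random signs is
known exactly. The only structure behind it is that two parabolas meet at most
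twice.

Graphs of polynomials are a well-known source of almost disjoint sets and almost
orthogonal vectors; see Nisan and Wigderson \cite{NisanWigderson1994} and DeVore
\cite{DeVore2007}. Inequality \eqref{eq:coherence} below is a form of the usual
coherence bound of sparse recovery, as in \cite{DonohoElad2003}. Like Wu, we use
the classical bound for the Gaussian cotype of $\ell_\infty^n$, which
\cite{Wu2026} quotes from \cite{GeissJunge1995}. We include a short proof of it.
The grouping argument in that proof is taken from Kwapie\'n, Veraar and Weis
\cite[Lemma 3.4]{KVW2016}, who trace the ideas to Montgomery-Smith's thesis.

As in \cite{Wu2026}, the theorem also answers Kwapie\'n's decomposition problem
(see \cite[Problem 1.3]{BednorzLatala2014} and
\cite[Research Problem 19.1.3]{Talagrand2021}). Let $\mathrm{Kw}(X)$ be the
infimum of those $K$ for which any finite sequence in $X$ can be split as
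$x_i=x_i'+x_i''$ with
\[
\max\Big\{\E\Big\|\sum_i g_ix_i'\Big\|,\
\max_{\eta_i=\pm1}\Big\|\sum_i\eta_ix_i''\Big\|\Big\}
\le K\,\E\Big\|\sum_i\varepsilon_ix_i\Big\|.
\]
The question was whether $\mathrm{Kw}(X)$ is bounded uniformly in $X$. The
triangle inequality in $\ell_2(Y)$ gives
$C_2^r(U)\le\mathrm{Kw}(X)\,(C_2^g(U)+\|U\|_{2,1})$, an observation of Talagrand
\cite[Exercise 19.1.4]{Talagrand2021}. We therefore recover Wu's second
conclusion as well.

\begin{corollary}\label{cor:kwapien}
With $X_n$ and $c$ as in Theorem~\ref{thm:main}, we have
$\mathrm{Kw}(X_n)\ge\frac c2\sqrt{\log(n+1)}$ for all $n\ge1$.
\end{corollary}

\subsection*{Statement on A.I. Use}
The construction and the text of this note were produced by Claude, an A.I.
system. No independent human verification is claimed.

\section{Proof of Theorem \ref{thm:main}}

Below, $x(j)$ is the $j$th coordinate of $x$, and $C$ is an absolute constant
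that may change from line to line.

Put $k=\lceil\log(n+1)\rceil$. There are more than $n$ polynomials of degree at
most two with integer coefficients in $[0,n^{1/3}]$. Choose $n$ distinct ones,
$p_1,\dots,p_n$. Their graphs $\{(t,p_j(t)):t=1,\dots,k\}$ consist of integer
points of $[1,k]\times[0,3k^2n^{1/3}]$, so the union of the graphs has
$d\le4k^3n^{1/3}$ points. Let $v_j\in\{0,1\}^d$ be the indicator of the $j$th
graph. Two graphs share at most two points, so
\begin{equation}\label{eq:gram}
\langle v_j,v_j\rangle=k,
\qquad
0\le\langle v_l,v_j\rangle\le2\quad(l\ne j).
\end{equation}
Write $Vx=\sum_jx(j)v_j$. Let $X_n$ be $\R^n$ with the norm
\[
\|x\|_{X_n}=\max\Big\{\|x\|_\infty,\ \frac{\|Vx\|_2}{\sqrt{kn}}\Big\},
\]
and let $U_n:X_n\to\ell_\infty^n$ be the formal identity.

We begin with Rademacher cotype. For
$\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ we have
$\E\|V\varepsilon\|_2^2=\sum_j\|v_j\|_2^2=kn$, and so
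$\E\|\varepsilon\|_{X_n}^2\le2$. Testing on the $n$ unit vectors yields
\begin{equation}\label{eq:rad}
C_2^r(U_n)\ge\sqrt{n/2}.
\end{equation}

Next comes Gaussian cotype. Every finite sequence in $\R^n$ satisfies the
classical inequality
\begin{equation}\label{eq:gauss}
\sum_i\|x_i\|_\infty^2
\le\frac{Cn}{\log(n+1)}\Big(\E\Big\|\sum_ig_ix_i\Big\|_\infty\Big)^2,
\end{equation}
whose proof is given at the end. As $\|U_n\|\le1$, this gives
$C_2^g(U_n)^2\le Cn/\log(n+1)$.

Finally we bound the summing norm. By \eqref{eq:gram},
$kx(j)=\langle Vx,v_j\rangle-\sum_{l\ne j}\langle v_l,v_j\rangle x(l)$, and hence
\begin{equation}\label{eq:coherence}
k\|x\|_\infty\le\|Vx\|_1+2\|x\|_1.
\end{equation}
Suppose that $\|\sum_i\eta_ix_i\|_{X_n}\le1$ for all signs $\eta_i$. Matching the
signs to one coordinate at a time shows that $\sum_i|x_i(j)|\le1$ for each
$j\le n$ and that $\sum_i|(Vx_i)(s)|\le\sqrt{kn}$ for each $s\le d$. In
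particular $\|x_i\|_\infty\le1$, and summing \eqref{eq:coherence} gives
\[
\sum_i\|x_i\|_\infty^2
\le\sum_i\|x_i\|_\infty
\le\frac{d\sqrt{kn}+2n}{k}
\le\frac{Cn}{\log(n+1)},
\]
because $d\sqrt{kn}\le4k^{7/2}n^{5/6}\le Cn$.

Thus $C_2^g(U_n)$ and $\|U_n\|_{2,1}$ are both at most $C\sqrt{n/\log(n+1)}$.
Comparison with \eqref{eq:rad} gives Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of \eqref{eq:gauss}]
Let $G=\E\|\sum_ig_ix_i\|_\infty$. Partition the indices into possibly empty sets
$I_1,\dots,I_n$ so that $\|x_i\|_\infty=|x_i(j)|$ for $i\in I_j$. The vectors
$Z_j=\sum_{i\in I_j}g_ix_i$ are independent and symmetric, and $Z_j(j)$ is a
centered Gaussian with standard deviation
$a_j=(\sum_{i\in I_j}\|x_i\|_\infty^2)^{1/2}$. Take the signs $\varepsilon_j$
independent of $(g_i)$. Since
$Z_l=\E_\varepsilon[\varepsilon_l\sum_j\varepsilon_jZ_j]$ for every $l$, we get
\[
G=\E\Big\|\sum_j\varepsilon_jZ_j\Big\|_\infty
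\ge\E\max_j\|Z_j\|_\infty
\ge\E\max_j a_j|g_j|.
\]
Relabel so that $a_1\ge\dots\ge a_n$, and recall\footnote{From
$(t+s)^2/2\le t^2+s^2$ we get
$\mathbb P(|g_1|>t)=\sqrt{2/\pi}\int_0^\infty e^{-(t+s)^2/2}\,ds\ge
e^{-t^2}/\sqrt2$ for $t\ge0$. At $t=\sqrt{\log(l+1)}$ this gives
$\mathbb P(\max_{j\le l}|g_j|\le t)\le e^{-1/(2\sqrt2)}<3/4$.}
that $\E\max_{j\le l}|g_j|\ge\frac14\sqrt{\log(l+1)}$. Keeping only the first $l$
terms of the maximum gives $G\ge\frac14a_l\sqrt{\log(l+1)}$. Therefore
\[
\sum_i\|x_i\|_\infty^2=\sum_{l=1}^na_l^2
\le16G^2\sum_{l=1}^n\frac1{\log(l+1)}
\le\frac{Cn}{\log(n+1)}\,G^2,
\]
where the last step follows by splitting the sum at $l=\sqrt n$.
\end{proof}

\end{document}
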